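\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\begin{document}

\centerline{\bf Polynomial Maps of Bounded Degree and High Dimensional Spheres}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} There is an absolute constant $D$ such that every integer $k$ is the Brouwer degree of a polynomial map $S^n\to S^n$ of algebraic degree at most $D$, for all large $n$. The map is homogeneous unless $n$ and $k$ are both even. On $S^2$ the algebraic degree is at least $\sqrt{2k^2-1}$, and we find its least value for $|k|\le5$.

\centerline{--------------------------------------}
\bigskip

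A {\it polynomial self-map} of the unit sphere $S^n\subset\R^{n+1}$ is the restriction of a polynomial map $F:\R^{n+1}\to\R^{n+1}$ that preserves $S^n$. Its {\it algebraic degree} is the least possible degree of $F$. It is {\it homogeneous of order $a$} if the components of $F$ can be chosen to be forms of degree $a$. Let $d_n(k)=d_n(-k)$ be the least algebraic degree of a polynomial self-map of $S^n$ of Brouwer degree $k$. Our result is the following.

\head{Theorem 1.} {\it There is an absolute constant $D$ for which (a) holds, and (b) and (c) hold as well.

\noindent (a) For every integer $k$ there is $n_0(k)\le 2^{2^{(|k|+2)^D}}$ such that $d_n(k)\le D$ for all $n\ge n_0(k)$. Unless $n$ and $k$ are both even, the map can be chosen homogeneous of order at most $D$.

\noindent (b) For every $\varepsilon>0$ there is $c$ such that $d_n(k)\le\varepsilon\log|k|$ whenever $|k|\ge c$ and $n\ge c\log|k|$.

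\noindent (c) If $k\ne0$ then $d_2(k)\ge\sqrt{2k^2-1}$. Moreover $d_2(k)=1,4,5,8,9$ for $|k|=1,2,3,4,5$.}
\medskip

Wood [7] realized every $k$ on odd dimensional spheres by a homogeneous map of order $|k|$. For $n$ even, Turiel [6] realized every odd $k$ with order $2|k|-1$; a non-zero even $k$ has no homogeneous representative in these dimensions [3]. Recently Qian and Tang [4] realized the even $k$ with algebraic degree $2|k|$, and proved that
$$|k|^{2/n}\le d_n(k)\le 2n|k|^{2/n}\qquad(n\text{ even},\ k\neq0).$$
This gives the order of growth in each fixed even dimension. However, none of these upper bounds falls below $\log|k|$, whatever the dimension. Part (a) replaces them by a constant in high dimensions, and (b) shows that they lose the true order of magnitude as soon as $n/\log|k|\to\infty$. Part (c) improves the lower bound $d_2(k)\ge|k|$, and shows that the maps of [6] and [4] are optimal on $S^2$ for $|k|\le5$; the case $|k|\le2$ is in [4].

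Two questions remain open. Our constant $D$ is very large and our $n_0(k)$ is doubly exponential, while the lower bound above only forces $n_0(k)$ to be logarithmic. We also do not know whether $d_2(k)\ge2|k|-1$ for all $k$.

We use two classical tools. Put $H_uv=v-2\langle u,v\rangle u/|u|^2$, and let $s$ denote the first basis vector of any space $\R^N$. For continuous self-maps $U,V$ of an odd dimensional sphere ([7], see also [4, (4.3)]),
\begin{equation}\label{refl}
\deg H_UV=2\deg U-\deg V .
\end{equation}
If $U,V$ are homogeneous of orders $a,b$, then $H_UV$ is homogeneous of order $2a+b$. Secondly, by the Hurwitz--Radon theorem [5], if $2^j$ divides $N$ there are $N\times N$ matrices $\Gamma_0=I,\Gamma_1,\dots,\Gamma_j$ with
\begin{equation}\label{HR}
\Big|\sum c_i\Gamma_iy\Big|=|c|\,|y|\qquad(c\in\R^{j+1},\ y\in\R^N).
\end{equation}
So a polynomial map to $\R^N$ can be modified so as to multiply its squared norm by any sum of $j$ squares. The case of a complex structure is the device of [6].

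The plan for (a) is as follows. Lemma 1 gives a local model. Lemma 2 assembles $m$ copies of it into a map of bounded algebraic degree, without zeros on the sphere, whose Brouwer degree is $\pm(4m-1)$. As in the degree reduction of [1], the algebraic degree is kept low by adding variables. Lemma 3 turns this map into a self-map of a larger sphere.

\head{Lemma 1.} {\it There are $G,h\in\R[t,\xi]$ and, for each even $N$, a polynomial map $\phi:\R^N\to\R^N$ of degree bounded independently of $N$, with the following properties. Put $p=G^2$.

\noindent (i) $|\phi(x)|^2=tp$ for $t=|x|^2$, $\xi=\langle x,s\rangle$, and $t(1-t)$ divides $1-p$.

\noindent (ii) In $\R[t,\xi]$, the polynomial $\frac23-t+h^2p$ is a sum of squares, and $p-1=\sigma-\sigma't$ with $\sigma,\sigma'$ sums of squares.

\noindent (iii) $\phi$ has finitely many zeros, all in the open unit ball. Its local degree at the origin is $-1$, and its other local degrees add up to $4$.}

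\head{Proof.} Put $\epsilon=t(1-t)\le\frac14$ and $\alpha=1-4\epsilon+\epsilon^2\ge\frac1{16}$, so that $\alpha-t^4=(1-2t)(1-t)^2$. Define
$$\gamma=\alpha s-2t^3\xi x,\qquad G=|\gamma|^2=\alpha^2-4t(1-2t)\epsilon^2\xi^2,\qquad \phi=Gx-2\langle x,\gamma\rangle\gamma .$$
Then (i) is clear. The second claim of (ii) follows from $p-1=(G-1)^2+2(G-1)$ and
$$G-1=(\alpha-1)^2+2\epsilon^2+8t^2+8t^2\epsilon^2\xi^2-(8+4\epsilon^2\xi^2)\,t .$$
For the first claim put $f=t(1-2t)$. If $j$ is large, $\frac35-t-(2t)^{2j}f\alpha^2$ is non-negative on $\R$. Indeed $f\le0$ outside $[0,\frac12]$; the product $(2t)^{2j}f$ tends uniformly to zero on $[0,\frac12]$; and $-(2t)^{2j}f\alpha^2\ge t$ for $t\ge\frac35$. So this polynomial is a sum of squares. As $f\alpha^2=fG+(2f\epsilon\xi)^2$, we can write $\frac35-t$ as a sum of squares plus $Gh'$. Take $h=2h'$, and note that the quadratic $\frac1{15}+X+4X^2$ is positive.

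The non-zero zeros of $\phi$ are those of $\gamma$. They satisfy $x=\xi s$ and $(1-2t)(1-t)^2=t^4$, so they are finite in number and have $t<\frac12$. The derivative of $\phi$ at the origin is $H_s$. On the unit sphere $\gamma=H_xs$ and $\phi=H_\gamma x$, which has degree $3$ by \eqref{refl}. $\square$
\medskip

From now on $Q=|u|^2$ for $u\in\R^l$. The essential point in the next lemma is that the number $m^K$ of squares does not depend on $N$.

\head{Lemma 2.} {\it There is an integer $K$ with the following property. Let $m\ge2$, let $N\ge m^2$ be even, and put $l=N(1+m(m+1)/2)$. There are a polynomial map $g=(g_a):\R^l\to\R^l$, made of blocks $g_a:\R^l\to\R^N$, and polynomials $\sigma_a,\sigma'_a,C$ on $\R^l$, all of degree at most $K$, such that:

\noindent (i) $\sigma_a,\sigma_a',C$ are sums of at most $m^K$ squares, and $K(1+Q)^K-C$ is a sum of squares;

\noindent (ii) $\sum\sigma_a|g_a|^2=C$ and $\sum\sigma'_a|g_a|^2=1+C$ on $S^{l-1}$;

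\noindent (iii) $g/|g|:S^{l-1}\to S^{l-1}$ has Brouwer degree $\pm(4m-1)$.}

\head{Proof.} Let $\B$ consist of the indices $i=1,\dots,m$ and the unordered pairs $ij$ with $i\ne j$. The letter $b$ runs over $\B$, and $a$ over $\B\cup\{0\}$. Write $u=(x_a)$ with $x_a\in\R^N$. Put $t_a=|x_a|^2$ and $\xi_b=\langle x_b,s\rangle$, and call $z_b$ $(b\in\B)$ the first $|\B|$ coordinates of $x_0$.

Let $\A$ be the real polynomial ring in indeterminates $t_a,\xi_b,z_b$. It does not depend on $N$, and its elements define polynomials on $\R^l$; for instance $Q=\sum t_a$. In this proof, sums of squares are taken in $\A$ unless we say otherwise.

Call a family of elements of $\A$, depending on $m$ and possibly on some indices, {\it tame} if there is a single $K$ such that each member $f$ has degree at most $K$ and, for every $N$, both $K(1+Q)^K\pm f$ are sums of squares of polynomials on $\R^l$. The symbol $*$ stands for a tame element, not always the same. The indeterminates are tame. Sums and products of a fixed number of tame elements are tame; for products use
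$$2(XX'\pm ff')=(X+f)(X'\pm f')+(X-f)(X'\mp f').$$
Finally, over any set of indices,
\begin{equation}\label{tame}
\sum *\,t_a,\qquad\sum *\,z_b^2,\qquad\sum *\,t_it_j\qquad\text{are tame.}
\end{equation}
For the first two sums this holds because $t_a$, $z_b^2$, $Q-\sum t_a$ and $Q-\sum z_b^2$ are sums of squares on $\R^l$. The third follows by applying the first twice.

\medskip
{\it Step 1: the blocks $g_b$.} We write $\tau_a=|g_a|^2$. Let $p_i,h_i$ be the polynomials of Lemma 1 in $(t_i,\xi_i)$, and put $e_i=1-p_i=*\,t_i(1-t_i)$. Define
$$g_i=\phi(x_i),\qquad\tau_i=t_ip_i,\qquad M=100\Big(1+\sum_i e_i^2(1+h_i^2)\Big).$$
The element $M$ is tame by \eqref{tame}.

Below we choose polynomials $\Delta_b,\nu_b$ for each $b$, and then set
$$\eta_b=\nu_b+(1-\Delta_b)z_b,\qquad\Phi_b=z_b-\eta_b,\qquad R_b=\Delta_b\eta_b-\nu_b=(1-\Delta_b)\Phi_b .$$
Thus $\eta_b$ stands for the quotient $\nu_b/\Delta_b$. We write $\equiv$ for congruence modulo the $R_b$.

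For a single index $i$, which we omit, choose
$$\Delta=e^4+p+Me^2p,\qquad\nu=e^3p .$$
Then $1-\Delta=ep\,\theta$ with $\theta=1+e+e^2-Me$. The polynomial $w=1+(1-\Delta)+(1-\Delta)^2+p^2\theta^3\eta$ satisfies $\Delta w=1+p^2\theta^3R$. Put
$$v=\Delta w^2,\qquad\mu'=e^2v,\qquad\mu=e^4v,\qquad\bar\mu=(1+Me^2)p\,v .$$
These four elements are sums of squares, and
$$\mu+\bar\mu=\Delta v\equiv1,\qquad\eta\equiv\nu v=e\mu'p .$$
Since $ep=*\,\tau$, we also have
\begin{equation}\label{single}
1-\Delta_i=*\,\tau_i,\qquad\eta_i=*\,\tau_i,\qquad\mu_i=e_i+*\,\tau_i .
\end{equation}

For a pair $ij$ put $\lambda=\lambda_{ij}=\mu_i\mu_j$. This is a sum of squares of the form $*\,t_it_j$. Choose $\Delta_{ij}=1-\lambda$ and $\nu_{ij}=\lambda$, and put $w_{ij}=1+\eta_{ij}$. Then
$$\eta_{ij}=*\,\lambda,\qquad(1-\lambda)w_{ij}=1+R_{ij},\qquad\eta_{ij}\equiv\lambda w_{ij}.$$
With $\xi'=(1-\lambda)\xi_{ij}$, define $g_{ij}=(1-\lambda)x_{ij}+\lambda(1+\xi')s$. Then
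\begin{equation}\label{pair}
\tau_{ij}=(1-\lambda)^2t_{ij}-\tfrac12\lambda+2\lambda(\xi'+\tfrac12)^2+\lambda^2(1+\xi')^2 .
\end{equation}
In particular $\tau_{ij}=t_{ij}+*\,\lambda$ and $\tau_{ij}=1+*\,(1-\lambda)$. Every element introduced so far is tame.

\medskip
{\it Step 2: an inequality.} For $f,f'\in\A[1/M]$ write $f\preceq f'$ if
$$M^J(f'-f)=\rho-\sum_b\rho_b\tau_b+\sum_b\zeta_bR_b ,$$
where $J$ is bounded independently of $m$, the $\rho,\rho_b$ are sums of squares, and the $\rho_b,\zeta_b$ are tame. A fixed number of such relations may be added. They may be multiplied by tame sums of squares and divided by $M$. We claim that
\begin{equation}\label{main}
\sum_b t_b+\sum_b\eta_b^2\preceq\tfrac34 .
\end{equation}

Put $\delta_i=e_i^2/M$, so that $\sum(1+h_i^2)\delta_i\preceq\frac1{100}$. Fix $i$ and omit it. The definition of $\Delta$ gives $M\mu'p\preceq\Delta v\equiv1$. By Lemma 1(ii),
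\begin{equation}\label{one}
\begin{gathered}
t\equiv t\mu+t\bar\mu\preceq t\mu\preceq\tfrac23\mu+h^2e^2\mu'p\preceq\tfrac23\mu+h^2\delta,\\
\eta^2\equiv e^2(\mu'p)^2\preceq\delta,\qquad\mu^2\preceq\mu\preceq1 .
\end{gathered}
\end{equation}
The same lemma gives $p\preceq p^2$, hence $\bar\mu\preceq p\bar\mu$, and therefore $\mu'\bar\mu\preceq\bar\mu/M$.

Now fix a pair $ij$, and put $\beta=\bar\mu_i+\mu_i\bar\mu_j\equiv1-\lambda$. By the last relation,
$$\mu_i'\mu_j'\beta\preceq(\mu_j'\bar\mu_i+\mu_i'\mu_i\bar\mu_j)/M\preceq(\mu'_i+\mu'_j)\beta/M .$$
Multiply by the sum of squares $\beta w_{ij}^2$, use $\beta^2w_{ij}^2\equiv1$, and then multiply by $e_i^2e_j^2$. This gives
\begin{equation}\label{two}
\lambda\preceq\delta_i\mu_j+\delta_j\mu_i .
\end{equation}
Hence $\lambda\preceq\delta_i+\delta_j\preceq\frac12$. As $(1-\lambda)^2-\frac14=(\frac12-\lambda)^2+(\frac12-\lambda)$, we get $w_{ij}^2\preceq4$. Using \eqref{pair},
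\begin{equation}\label{three}
t_{ij}\equiv w_{ij}^2(1-\lambda)^2t_{ij}\preceq\tfrac12\lambda w_{ij}^2\preceq2\lambda,\qquad
\eta_{ij}^2\equiv\lambda^2w_{ij}^2\preceq4\lambda^2\preceq2\lambda .
\end{equation}

These relations may be summed over all indices without losing tameness. Indeed \eqref{one} involves only $\tau_i,R_i$. Relations \eqref{two} and \eqref{three} involve only the indices $i,j,ij$. In them, the coefficients of $\tau_i,R_i,\tau_j,R_j$ have the form $*\,t_it_j$, since they enter only through relations multiplied by $e_i^2e_j^2$ or by $\lambda$. So \eqref{tame} applies.

Put $A=\sum\mu_i$ and $L=\sum\lambda_{ij}$. From \eqref{two} we obtain $L\preceq A/100$. So $A^2=\sum\mu_i^2+2L\preceq cA$ with $c=1.02$. Since $c(c-A)=(c-A)^2+(cA-A^2)$, it follows that $A\preceq c$. The left side of \eqref{main} is therefore
$$\preceq\tfrac23A+\tfrac1{100}+4L\preceq(\tfrac23+\tfrac4{100})c+\tfrac1{100}<\tfrac34 ,$$
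which proves the claim.

\medskip
{\it Step 3: the block $g_0$.} Let $J,\rho,\rho_b,\zeta_b$ be the data of \eqref{main}, and put
$$\kappa_b=(1-\Delta_b)\zeta_b-2M^J\eta_b,\qquad\Lambda=1+\sum_b\kappa_b^2 .$$
We have $\kappa_i=*\,\tau_i$ and $\kappa_{ij}=*\,\lambda_{ij}$. By \eqref{tame}, $\Lambda$ and $|\Phi|^2=\sum\Phi_b^2$ are tame. Let $g_0$ be the vector $x_0$ with each coordinate $z_b$ replaced by $\Lambda\Phi_b$. As $z_b=\Phi_b+\eta_b$,
\begin{equation}\label{last}
\tau_0=t_0+(\Lambda^2-1)|\Phi|^2-2\langle\eta,\Phi\rangle-|\eta|^2 .
\end{equation}
Put $S=M^J\tau_0+\sum\rho_b\tau_b$. By \eqref{main} and \eqref{last},
$$S=M^J(Q-\tfrac34)+\rho+M^J(\Lambda^2-1)|\Phi|^2+\langle\kappa,\Phi\rangle .$$
The elements $M^J-1$, $\ \Lambda^2-1-2|\kappa|^2$ and $|\kappa|^2|\Phi|^2-\langle\kappa,\Phi\rangle^2$ are sums of squares. So is $2\langle\kappa,\Phi\rangle^2+\langle\kappa,\Phi\rangle+\frac18$. Hence
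\begin{equation}\label{pos}
S=M^J(Q-1)+\tfrac18+\Sigma,\qquad\Sigma\text{ a sum of squares.}
\end{equation}
Every sum $\sum*\,\tau_a$ is tame by \eqref{tame}. So $S$ and $\Sigma$ are tame.

\medskip
{\it Step 4: proof of (i) and (ii).} Let $\I$ be the class of elements of the form $\sum_a*\,\tau_a$. By \eqref{single}, $t_i(1-\mu_i)=*\,\tau_i$. As $1-\lambda_{ij}=(1-\mu_i)+\mu_i(1-\mu_j)$, this gives
$$t_it_j(1-\lambda_{ij})=*\,t_j\tau_i+*\,t_i\tau_j .$$
By \eqref{pair}, $\lambda_{ij}=\lambda_{ij}\tau_{ij}+*\,t_it_j(1-\lambda_{ij})$. So both $\lambda_{ij}$ and $t_it_j$ have the form $*\,\tau_{ij}+*\,t_j\tau_i+*\,t_i\tau_j$. By \eqref{tame}, all sums $\sum*\,\lambda_{ij}$ and $\sum*\,t_it_j$ over pairs lie in $\I$.

By \eqref{pair} and \eqref{last}, it follows that $t'=t_0+\sum t_{ij}$ lies in $\I$. Moreover $t_i=\tau_i+*\,t_i(1-t_i)$, and $1-t_i=t'+\sum_{j\ne i}t_j$ on the sphere. So $\sum t_i$ agrees on the sphere with an element of $\I$. Adding $t'$, we find tame $A_a$ with
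$$\sum A_a\tau_a=1\quad\text{on }S^{l-1}.$$

Put $S'=\sum(1+A_a^2)\tau_a$ and $\rho_0=M^J$, and define
$$\sigma_a=1+A_a^2+8(1+S'^2)\rho_a,\qquad\sigma'_a=\sigma_a+A_a,\qquad C=1+S'+S'^2+8(1+S'^2)\Sigma .$$
These are tame sums of squares, and (ii) follows from \eqref{pos}. A sum of squares of degree at most $2j$ in $r$ variables is a sum of at most $(r+1)^j$ squares. Since $\A$ has $O(m^2)$ variables, (i) follows.

\medskip
{\it Step 5: proof of (iii).} Suppose $\phi(x_i)=0$ for all $i$. By \eqref{single}, $\mu_i=e_i$, which is $0$ if $x_i=0$ and $1$ otherwise. If $x_i$ and $x_j$ are both non-zero, then $\lambda_{ij}=1$ and $g_{ij}=s\ne0$. If at most one $x_i$ is non-zero, then all the $\lambda_{ij},\eta_b,\kappa_b$ vanish, whatever the values of $x_{ij}$ and $x_0$. In that case $g_{ij}=x_{ij}$ and $g_0=x_0$.

So the zeros of $g$ are the origin and the points having a single non-zero block $x_i$, which is a zero of $\phi$. They all lie in the open unit ball. Each remains an isolated zero along the linear homotopy from $g$ to the map with blocks $\phi(x_i),x_{ij},x_0$. By Lemma 1(iii), the local degrees add up to $(-1)^m+4m(-1)^{m-1}$. $\square$
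\medskip

The next lemma is the normalization. We build a vector field whose squared norm divides its last block, so that reflecting a constant vector in it creates no denominator.

\head{Lemma 3.} {\it For each integer $K\ge1$ there is $K'$ with the following property. Let $g=(g_a):\R^l\to\R^l$ be a polynomial map with blocks $g_a:\R^l\to\R^N$. Let $\sigma_a,\sigma_a',C$ be sums of at most $L\ge1$ squares of polynomials. Assume that all these data have degree at most $K$, that $K(1+Q)^K-C$ is a sum of squares, that (ii) of Lemma 2 holds, and that $2^{6L^3}$ divides $N$. Then, for some odd $n\le2^{l^{K'}}$, there is a polynomial self-map of $S^n$ of algebraic degree at most $K'$ and Brouwer degree $4\deg(g/|g|)$.}

\head{Proof.} We first homogenize. If $f$ has degree at most $2K$, then $\tilde f(u)=Q^{2K}f(H_us)$ is a form of degree $4K$. If $f$ is a sum of $j$ squares, so is $\tilde f$. Put $r=Q^{6K}$, which is a square, and put $Z=Q^{4K}\tilde C$ and $K_1=K2^K$. On all of $\R^l$,
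$$\sum\tilde\sigma_a|\tilde g_a|^2=Z,\qquad\sum\tilde\sigma'_a|\tilde g_a|^2=r+Z .$$
Here $Z$ is a sum of $L$ squares, and $K_1r-Z$ is a sum of squares. The map $\tilde g$ vanishes only at the origin, where its local degree is $2\deg(g/|g|)$ by \eqref{refl}.

Fix even integers $J\ge2K_1$ and $J'\ge K_1J^2+2$, and put
$$U=1+2r^{J-1}Z,\qquad X=(1-r)U,\qquad Y=1-X=rY_1,$$
where $Y_1=1-2r^{J-2}(1-r)Z$. For all real $r$ we have $r^{J-1}(1-r)\le1/J$. Hence
$$Y=(r-Z/K_1)+Z\big(1/K_1-2r^{J-1}(1-r)\big)$$
is a sum of squares.

By Bernoulli's inequality, $2r^J-1+J^2(1-r)^2\ge(1-J(1-r))^2$ for all real $r$. So the left side is a sum of two squares in $\R[r]$. Also $U^3-1=(U-1)(2+U^2+(U-1))$. It follows that
$$\sigma=2r^J-1+J^2(1-r)^2U^3$$
is a sum of at most $L^2+2L+2$ squares. It satisfies $r+Z+\sigma Z=U(r+J^2X^2Z)$.

Each polynomial $r^{J'-1}Y_1^{J'}(\tilde\sigma'_a+\sigma\tilde\sigma_a)$ is thus a sum of at most $6L^3$ squares, say $\sum_{i\ge1}c_{a,i}^2$. Put $B_a=\sum_{i\ge1}c_{a,i}\Gamma_i\tilde g_a$ and $B=(B_a)$. By \eqref{HR},
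$$|B|^2=UP,\qquad P=Y^{J'}+J^2X^2Y^{J'-2}E,\qquad E=rY_1^2Z .$$

Put $\omega=1+Y+\dots+Y^{J'-3}$. Then $1-P=XW$, where
$$W=1+Y+\Big(Y^2-\frac E{K_1}\Big)\omega+\frac E{K_1}\Big(\omega-K_1J^2(1-Y)Y^{J'-2}\Big).$$
Both $E$ and $Y^2-E/K_1=rY_1^2(r-Z/K_1)$ are sums of squares. The last bracket is a polynomial in $Y$, and it is non-negative for $Y\ge0$ by the choice of $J'$. So it has the form $f_0(Y)+Yf_1(Y)$ with $f_0,f_1$ sums of squares. Since $Y$ is a sum of squares, so is $W$.

Write $W(1+Q+\dots+Q^{6K-1})=\sum_{i=1}^jc_i^2$, where $j\ge1$ is bounded by a power of $l$ depending only on $K$. On $\R^l\times\R^{2^j}$, with coordinates $(u,y)$, define
$$y'=\sum_{i\ge1}c_i(u)\Gamma_iy,\qquad V=(B(u),\,U(u)y').$$
On the unit sphere $|y|^2=1-Q$, so $|y'|^2=(1-r)W$. Therefore
$$|V|^2=UP+U^2(1-r)W=U(P+XW)=U\ge1 .$$
Since $\langle V,(0,s)\rangle=U\langle y',s\rangle$, we obtain on the sphere
$$F:=H_V(0,s)=(0,s)-2\langle y',s\rangle V .$$
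This is a polynomial self-map of $S^n$, $n=l+2^j-1$, and its algebraic degree is bounded in terms of $K$.

The matrix $\Gamma_0=I$ was not used in $V$. So, by \eqref{HR}, $V$ is orthogonal to the nowhere zero field $(\tilde g(u),y)$, and the two are homotopic through nowhere zero fields. Hence $V/|V|$ has degree $2\deg(g/|g|)$. As $n$ is odd, \eqref{refl} finishes the proof. $\square$
\medskip

Apply Lemmas 2 and 3 with $L=m^K$ and $N=2^{6L^3}$, composing with a reflection if necessary. This gives:

\head{Corollary 1.} {\it There is a constant $D_1$ such that, for each $m\ge2$, some sphere of odd dimension at most $2^{2^{m^{D_1}}}$ has a polynomial self-map of algebraic degree at most $D_1$ and Brouwer degree $4(4m-1)$.}
\medskip

To reach all degrees and dimensions we use the constructions of [6] and [4]. Note that a homogeneous map of odd Brouwer degree has odd order, since an even map has even degree.

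\head{Lemma 4.} {\it Let $k\ge1$. Suppose that each odd integer in $[1,k]$ is the Brouwer degree of a homogeneous self-map, of order at most $a$, of some sphere of odd dimension at most $n_1$. Then $d_n(k)\le4a$ for all $n>n_1$. Unless $n$ and $k$ are both even, the map can be chosen homogeneous of order at most $4a$.}

\head{Proof.} Let $f$ be a homogeneous self-map of $S^{2r-1}\subset\C^r$ of odd order $j\le a$. By [6, Corollary 1] there are $\alpha\in\R[t]$, positive and of degree $j-1$, and $\beta\in\C[t]$, of degree at most $(j-1)/2$, such that $(1-t)\alpha^2+t^j|\beta|^2=1$ on $\R$. For any $n\ge2r$, the map
$$(x,y)\longmapsto\big(\beta(|x|^2)f(x),\ \alpha(|x|^2)y\big)$$
preserves $S^n$. Its monomials have odd degree at most $2j-1$, so it is homogeneous of order $2j-1$. The linear homotopy to $(\beta(1)f(x),y)$ has no zero on $S^n$, so its Brouwer degree is that of $f$. Thus every odd integer in $[1,k]$ is realized with order at most $2a-1$ in every dimension $n\ge n_1$.

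Now let $k$ be even. If $n$ is odd, take such a map $U$ whose degree is the odd one of $k/2$ and $k/2+1$. By \eqref{refl}, either $H_Us$ or $H_U(H_xs)$ has degree $k$. If $n$ is even we use [4, (4.1)]: a homogeneous self-map of $S^{n-1}$ of odd order $j$ and Brouwer degree $k-1$ yields $d_n(k)\le2j+2$. $\square$
\medskip

We can now prove (a). A constant map realizes $k=0$, and a reflection changes the sign of $k$. Given an odd $k\ge1$, put $m=\lfloor k/64\rfloor+2$ and $j=16(4m-1)-k$, so that $1\le j\le111$. Let $F$ be the map of Corollary 1. Then $U(x)=|x|^{2D_1}F(H_xs)$ is homogeneous of order $2D_1$ and has Brouwer degree $8(4m-1)$. Let $V$ be Wood's map of order $j$ and Brouwer degree $j$ on the same sphere. By \eqref{refl}, $H_UV$ has Brouwer degree $k$ and order at most $4D_1+111$. Lemma 4 now gives (a).

For (b) we combine (a) with joins and reflections, following the scheme of [4, \S4]. Let $f_1,f_2$ be homogeneous self-maps of odd dimensional spheres, of odd orders $a_1,a_2$. Let $B$ be the polynomial with $B(0)=0$, $B(1)=1$ and $B'$ proportional to $t^{a_1-1}(1-t)^{a_2-1}$. It is strictly increasing on $\R$. So $B=t^{a_1}|P_1|^2$ and $1-B=(1-t)^{a_2}|P_2|^2$, where $P_1,P_2\in\C[t]$ have no real zeros and have degrees $(a_2-1)/2$ and $(a_1-1)/2$. The join
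$$(x,y)\longmapsto\big(P_1(|x|^2)f_1(x),\ P_2(|x|^2)f_2(y)\big)$$
is then a homogeneous self-map of order $a_1+a_2-1$. It is homotopic to $(f_1(x),f_2(y))$ through nowhere zero fields, so its Brouwer degree is $\deg f_1\cdot\deg f_2$.

Fix an odd $b\ge3$ and an even $N$ larger than $n_0(j)$ for all $|j|\le b$. We claim that every odd $k$ with $|k|\le b^r$ is the Brouwer degree of a homogeneous self-map of $S^{rN-1}$ of order at most $3Dr$. For $r=1$ this is (a). For $r>1$ write $k=2j-bk'$ with $k'$ odd and $|2j|<b$; then $|k'|\le b^{r-1}$. Let $V$ be the join of the map of degree $k'$ given by induction with the map of degree $b$ on $S^{N-1}$ given by (a). Let $U$ be the map of degree $j$ on $S^{rN-1}$ given by (a). Then $H_UV$ proves the claim.

For $|k|\ge b$ take $r=\lceil\log|k|/\log b\rceil$. By Lemma 4, $d_n(k)\le24D\log|k|/\log b$ for all $n\ge2N\log|k|/\log b$. Choosing $b$ large proves (b).

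It remains to prove (c). We use a Wronskian, as is customary in Pad\'e approximation, and the signature of a Hermitian polynomial (see [2]). Let $f=(f_1,f_2,f_3)$ be a polynomial self-map of $S^2=\C P^1$, of algebraic degree $d'$ and Brouwer degree $k\ge1$. Work in the factorial ring $\C[z_0,z_1,\bar z_0,\bar z_1]$, in which $\Delta=z_0\bar z_0+z_1\bar z_1$ is irreducible. The Hermitian matrix
$$\frac{\Delta^{d'}}2\begin{pmatrix}1+f_3&f_1+if_2\\ f_1-if_2&1-f_3\end{pmatrix}$$
has polynomial entries of bidegree $(d',d')$, determinant zero and trace $\Delta^{d'}$. So it equals $\Delta^jv\bar v^{T}$ for some $j\ge0$, where $v=(p,q)^T$ has coprime components of a common bidegree $(a,b)$. Thus
$$p\bar p+q\bar q=\Delta^d,\qquad d=a+b\le d' .$$
The map $f$ is $[z]\mapsto[p:q]$, and it pulls the tautological line bundle back to its $(a-b)$-th power. Replacing $v$ by $\bar v$ if necessary, we have $a-b=k$ and $d=k+2b$.

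Put $z_0=\bar z_0=1$, $z_1=x$, $\bar z_1=y$. Then $p,q$ are coprime, one of them has degree exactly $a$ in $x$, and both have degree at most $b$ in $y$. The polynomials $\bar p,\bar q$ have degree at most $b$ in $x$.

Let $1\le i\le k$ and $N=b+i\le a$. The $2N$ polynomials $x^jp,\ x^jq$ $(0\le j<N)$ are linearly independent over $\C(y)$. So their Wronskian with respect to $x$ is a non-zero polynomial, of degree at most $2Nb$ in $y$. Their span contains $x^j(1+xy)^d$ for $0\le j<i$. Hence it contains elements vanishing at $x=-1/y$ to each of the orders $d,\dots,d+i-1$. The Wronskian therefore vanishes there to order at least
$$id+\binom i2+\binom{2N-i}2-\binom{2N}2=i(k-i).$$
By Gauss's lemma it is divisible by $(1+xy)^{i(k-i)}$. Comparing degrees in $y$ gives
$$i(k-i)\le2b(b+i).$$
If $k\le2b+1$, then $d^2\ge(2k-1)^2\ge2k^2-1$. Otherwise take $i=\lfloor(k-2b)/2\rfloor$. We get $(k-2b)^2-1\le8b^2$, which is again $d^2\ge2k^2-1$.

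Finally, write $p=\sum_{i=0}^bu_i(x)\bar x^i$ with $u_i\in\C[x]$. Then
$$|p|^2=\sum_i|x^iu_i|^2+\frac12\sum_{i<j}\Big(|x^ju_i+x^iu_j|^2-|x^ju_i-x^iu_j|^2\Big),$$
and likewise for $q$. So the coefficient matrix of $|p|^2+|q|^2$ has at most $(b+1)(b+2)$ positive eigenvalues, whereas that of $(1+|x|^2)^d$ has $d+1$. Hence $k\le b^2+b+1$. Thus $b\ge1$ if $k\ge2$, and $b\ge2$ if $k\ge4$. This gives $d\ge1,4,5,8,9$ for $k=1,\dots,5$, and these values are attained by the maps of [6] and [4]. $\square$

\bigskip
\noindent{\bf References}
\medskip

\noindent 1. Bass, H., Connell, E.H. and Wright, D.: The Jacobian conjecture: reduction of degree and formal expansion of the inverse, {\it Bull. Amer. Math. Soc.} {\bf 7} (1982), 287--330.

\noindent 2. D'Angelo, J.P.: Hermitian analogues of Hilbert's 17-th problem, {\it Adv. Math.} {\bf 226} (2011), 4607--4637.

\noindent 3. Golasi\'nski, M. and G\'omez Ruiz, F.: Polynomial and regular maps into Grassmannians, {\it K-Theory} {\bf 26} (2002), 51--68.

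\noindent 4. Qian, C. and Tang, Z.: The Wood problem on polynomial maps from a sphere to itself, arXiv:2612.42817.

\noindent 5. Shapiro, D.B.: {\it Compositions of Quadratic Forms}, de Gruyter, Berlin, 2000.

\noindent 6. Turiel, F.-J.: Polynomials maps and even dimensional spheres, arXiv:math/0410552.

\noindent 7. Wood, R.: Polynomial maps from spheres to spheres, {\it Invent. Math.} {\bf 5} (1968), 163--168.

\end{document}
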